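\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Om}{\Omega_n}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\nab}{\nabla_{\!\varepsilon}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\sgn}{sgn}

\title[The endpoint Riesz estimate on arbitrary graphs]{The Endpoint Fractional Riesz Estimate on Arbitrary Graphs and Quantum Markov Chains}
\author{Claude}
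\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<2$, and let $\nabla$ and $\Delta$ be the gradient and the combinatorial Laplacian of a locally finite graph. We prove that
\[
\|\nabla f\|_p\le \frac{C}{p-1}\bigl(\|\Delta^{1/2}f\|_p+\|\Delta^{1/p}f\|_p\bigr)
\]
with an absolute constant $C$. Nothing is assumed about degrees, volume growth or curvature. Both exponents and the order of the constant are optimal. With a constant depending only on $p$, the estimate extends to $\Delta=\sum_j(I-T_j)$ for arbitrary symmetric Markov operators $T_j$, commuting or not, on a finite von Neumann algebra. This contains the recent endpoint estimate on the Hamming cube, together with its operator-valued and fermionic versions. The main step is an energy inequality valid for all quantum Markov semigroups on such algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

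Lust-Piquard \cite{LP} proved that on the Hamming cube $\Om=\{-1,1\}^n$ the norms $\|\nabla f\|_p$ and $\|\Delta^{1/2}f\|_p$ are equivalent for $2\le p<\infty$, uniformly in $n$. For $1<p<2$ an example of Lamberton shows that the second norm no longer controls the first. By an argument of Naor and Schechtman, no power of $\Delta$ below $1/p$ does \cite[Lemma~5.5]{BELP}. Every larger power suffices \cite{EI,IV}. The critical estimate
\begin{equation}\label{eq:cube}
\|\nabla f\|_{L_p(\Om;\ell_2^n)}\lesssim_p\|\Delta^{1/p}f\|_p,\qquad 1<p<2,
\end{equation}
conjectured by Naor, Eskenazis and Ivanisvili, was recently established by Xu and Zhang \cite{XZ} and, independently, by Jiao, Luo, Zanin and Zhou \cite{JLZZ}.

Both proofs depend on the structure of the cube. The first uses the commutation of $\nabla$ with $\Delta$, the curvature condition $\Gamma_2\ge0$ and a Markov dilation, through the semigroup BMO theory of Junge and Mei \cite{JM}. The second uses martingales generated by the independent coordinates.

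For diffusions, the range $p<2$ is now known to require no geometry. Chen, Jiang, Li and Li \cite{CJLL} proved the conjecture of Coulhon and Duong \cite{CD} that $\nabla\Delta^{-1/2}$ is bounded on $L_p$, $1<p<2$, on every complete Riemannian manifold. Their proof builds on the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}. See \cite{Ouh} for elliptic operators, and \cite{Wang} and the earlier paper \cite{CCH} for graphs with bounded Laplacians. When the degrees are unbounded, Lamberton's example rules out such a theorem. It is then natural to ask whether \eqref{eq:cube} is special to the cube, or is the correct form of the Riesz inequality for jump processes in general.

\medskip

We show that the second alternative holds. For a locally finite graph with counting measure on its vertices, put
\[
\Delta f(v)=\sum_{w\sim v}\bigl(f(v)-f(w)\bigr),\qquad
|\nabla f|(v)=\Bigl(\sum_{w\sim v}|f(v)-f(w)|^2\Bigr)^{1/2}.
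\]

\begin{theorem}\label{thm:graph}
For every locally finite graph, every $1<p<2$ and every finitely supported complex-valued function $f$,
\begin{equation}\label{eq:graph}
\|\nabla f\|_p\lesssim\frac1{p-1}\bigl(\|\Delta^{1/2}f\|_p+\|\Delta^{1/p}f\|_p\bigr).
\end{equation}
The order $(p-1)^{-1}$ cannot be improved. Moreover, let $1<p<\infty$ and $0<\alpha\le\beta$. If $\|\nabla f\|_p\le C(\|\Delta^\alpha f\|_p+\|\Delta^\beta f\|_p)$ holds on all finite graphs with one constant $C$, then $p\le2$, $\alpha\le1/2$ and $\beta\ge1/p$.
\end{theorem}

The $L_1$ gradient bounds for the heat semigroup that hold on the cube fail in this generality. Indeed, on the $N$-regular tree, comparing each vertex with its parent gives $\|\nabla f\|_1\ge(N-2)\|f\|_1$ for every $f$.

Theorem~\ref{thm:graph} follows from a statement in which the graph disappears. Let $\cN$ be a von Neumann algebra with a normal faithful finite trace $\tau$. A \emph{Markov operator} is a unital completely positive map $T:\cN\to\cN$ such that $\tau(T(x)y)=\tau(xT(y))$. Given Markov operators $T_1,\ldots,T_n$, set
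\begin{equation}\label{eq:setting}
D_j=I-T_j,\qquad \Delta=\sum_{j=1}^nD_j,\qquad
\nab x=\sum_{j=1}^n\varepsilon_j\otimes D_jx,
\end{equation}
where $\varepsilon_1,\ldots,\varepsilon_n$ are the coordinate functions on $\Om$ with its uniform probability measure. If $\cN$ is commutative, Khintchine's inequality gives
\begin{equation}\label{eq:khintchine}
\|\nab x\|_p\approx\Bigl\|\Bigl(\sum_j|D_jx|^2\Bigr)^{1/2}\Bigr\|_p,\qquad1\le p\le2.
\end{equation}
In general $\|\nab x\|_p$ is equivalent to the usual column plus row square function \cite{LPP}.

\begin{theorem}\label{thm:main}
Let $T_1,\ldots,T_n$ be arbitrary Markov operators on $(\cN,\tau)$. For every $1<p<2$ and every $x\in\cN$,
\begin{equation}\label{eq:main}
\|\nab x\|_p\lesssim\frac1{p-1}\|\Delta^{1/2}x\|_p+\frac1{(p-1)^2}\|\Delta^{1/p}x\|_p.
\end{equation}
If $\cN$ is commutative, $(p-1)^{-2}$ may be replaced by $(p-1)^{-1}$. At $p=1$ one has, for every $\cN$,
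\begin{equation}\label{eq:weak}
\|\nab x\|_{1,\infty}\lesssim\|\Delta^{1/2}x\|_1+\|\Delta x\|_1.
\end{equation}
\end{theorem}

We do not know whether the factor $(p-1)^{-2}$ is needed for noncommutative $\cN$. In the presence of a spectral gap the first term of \eqref{eq:main} can be dropped.

\begin{corollary}\label{cor:gap}
If the spectrum of $\Delta$ on $L_2(\cN)$ lies in $\{0\}\cup[\kappa,\infty)$ for some $\kappa>0$, then for $1<p<2$,
\[
\|\nab x\|_p\lesssim_p\bigl(1+\kappa^{1/2-1/p}\bigr)\|\Delta^{1/p}x\|_p.
\]
\end{corollary}

For commuting conditional expectations one may take $\kappa=1$. This gives \eqref{eq:cube}. With constants depending only on $p$, it also gives the same estimate for functions with values in the Schatten class $S_p$, on arbitrary products of probability spaces, on tensor products of matrix algebras, and for the number operator of the CAR algebra studied in \cite{BELP}. Theorem~\ref{thm:main} applies equally to the Glauber dynamics of any probability measure on a product space, at any temperature. There $T_j$ is the conditional expectation given all coordinates but the $j$th, and these operators do not commute in general.

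The exponent $1/p$ comes from an inequality in which no gradient appears. Write $s\pw{z}=\sgn(s)|s|^z$ for $s\neq0$, and $0\pw{z}=0$.

\begin{theorem}\label{thm:energy}
Let $(e^{-tA})_{t\ge0}$ be a semigroup of Markov operators on $(\cN,\tau)$ which is strongly continuous on $L_2(\cN)$, and let $\cE(y)=\|A^{1/2}y\|_2^2$. If $1<p<2<q<\infty$ and $x\in\cN$ is self-adjoint, then
\begin{align}
\cE\bigl(x\pw{p/2}\bigr)^{1/p}&\lesssim(p-1)^{-2}\,\|A^{1/p}x\|_p,\label{eq:energy-p}\\
\|A^{1/q}x\|_q&\lesssim q\,\cE\bigl(x\pw{q/2}\bigr)^{1/q}.\label{eq:energy-q}
\end{align}
Here a norm of $A^sy$ is taken to be infinite if $y$ is not in the $L_2$-domain of $A^s$.
\end{theorem}

We first prove \eqref{eq:energy-q}, by interpolating the family $A^{z/2}h\pw{z}$, and then deduce \eqref{eq:energy-p} from H\"older's inequality. A first order expansion of the Mazur map bounds $\nab x$ by the energy of $x\pw{p/2}$, and this settles the high frequencies in \eqref{eq:main}. The low frequencies are handled by \eqref{eq:weak}.

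Several ingredients are borrowed. Interpolating imaginary powers of the generator against an $L_2$ estimate is the strategy of \cite{XZ}. We replace the BMO endpoint used there by an atomic argument in the style of Calder\'on and Torchinsky \cite{CT}. The atoms come from the obstacle decomposition of \cite{OSS,CJLL}, and our proof of \eqref{eq:weak} adapts the method of those papers. The passage from energy to gradient is close in spirit to Dungey's pseudo-gradient \cite{Dun}, and uses the chain rule of Cipriani and Sauvageot \cite{CS}. On $\mathbb R^n$, a relative of \eqref{eq:energy-q} with a Besov norm on the left is due to Mironescu \cite{Mir}.

Section~\ref{sec:prelim} collects the facts we need about noncommutative $L_p$ spaces, Markov operators and Dirichlet forms. Section~\ref{sec:obstacle} treats the obstacle problem and proves Theorem~\ref{thm:energy}. The remaining results are proved in Section~\ref{sec:proof}. We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and $X\lesssim_pY$ if $C$ may depend on $p$. The notation $X\approx Y$ means $X\lesssim Y\lesssim X$. From now on, unless stated otherwise,
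\[
1<p<2,\qquad q=\frac p{p-1}\approx\frac1{p-1}.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative $L_p$ spaces}

The trace $\tau$ need not be normalized, and no constant below depends on $\tau(1)$. We put $\|x\|_r=\tau(|x|^r)^{1/r}$, and write $e^\perp=1-e$ for a projection $e$. The distribution function and the weak $L_1$ quasi-norm are
\[
d_\lambda(x)=\tau\bigl(\one_{(\lambda,\infty)}(|x|)\bigr),\qquad
\|x\|_{1,\infty}=\sup_{\lambda>0}\lambda\,d_\lambda(x).
\]
Besides H\"older's inequality and the Riesz--Thorin theorem, we use two standard facts, see \cite{FK}. For $\lambda,\lambda'\ge0$,
\begin{equation}\label{eq:distribution}
d_{\lambda+\lambda'}(x+y)\le d_\lambda(x)+d_{\lambda'}(y),\qquad
d_0(ex)\le\tau(e),\qquad d_0(xe)\le\tau(e).
\end{equation}
For $x,y\ge0$ and $r\ge1$,
\begin{equation}\label{eq:mccarthy}
\tau(x^r)+\tau(y^r)\le\tau\bigl((x+y)^r\bigr).
\end{equation}

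A self-adjoint element of $\cN$ is called \emph{simple} if its spectrum is finite. Every self-adjoint $x$ is a norm limit of simple elements $x_m$, which may be taken positive if $x\ge0$. In that case $x_m\pw{r}\to x\pw{r}$ in norm for every $r>0$.

\subsection{Markov operators and fractional powers}

A Markov operator preserves $\tau$, is a contraction on each $L_r(\cN)$, $1\le r\le\infty$, and is self-adjoint on $L_2(\cN)$. We shall use the Kadison--Schwarz inequality, Jensen's inequality \cite{Choi} and the L\"owner--Heinz inequality in the following form.

\begin{lemma}\label{lem:jensen}
Let $T$ be a Markov operator and $0<\gamma<1$. If $h$ is self-adjoint, then $T(h)^2\le T(h^2)$. If $0\le x\le y$, then $T(x^\gamma)\le T(x)^\gamma$ and $x^\gamma\le y^\gamma$.
\end{lemma}

\begin{definition}
A \emph{bounded generator} is an operator $A=c(I-T)+\delta I$, where $T$ is a Markov operator, $c>0$ and $\delta\ge0$. It is \emph{strict} if $\delta>0$.
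\end{definition}

The operator $\Delta$ in \eqref{eq:setting} is a bounded generator, with $c=n$, $T=\frac1n\sum_jT_j$ and $\delta=0$. For any bounded generator, the maps $e^{-tA}$ are positive contractions on every $L_r(\cN)$. Powers of $A$ are defined by the spectral theorem on $L_2(\cN)$, and
\begin{equation}\label{eq:power}
A^z=\frac z{\Gamma(1-z)}\int_0^\infty(I-e^{-sA})\,\frac{ds}{s^{1+z}},\qquad0<\Re z<1.
\end{equation}
This integral converges in the operator norm of every $L_r(\cN)$. By dominated convergence, $(A+\delta I)^z\to A^z$ in the same norm as $\delta\downarrow0$.

If $A$ is strict, then $A=(c+\delta)(I-\rho T)$ with $\rho=c/(c+\delta)<1$, so that
\[
A^z=(c+\delta)^z\exp\Bigl(-z\sum_{k\ge1}\frac{\rho^kT^k}k\Bigr),\qquad z\in\mathbb C.
\]
Hence $z\mapsto A^z$ is an entire function of exponential type with values in the bounded operators on $\cN$. It satisfies $\tau(xA^zy)=\tau(yA^zx)$, and real powers commute with the involution. The spectrum of $A$ on $\cN$ lies in the open right half-plane. Thus $A^{1/2}$ and $A^{1/2}+A$ are invertible on $\cN$.

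Finally, let $0<a\le1$ and let $Q$ be a Markov operator. The binomial series gives $(I-Q)^a=I-\sum_{k\ge1}c_kQ^k$ with $c_k\ge0$ and $\sum_kc_k=1$. Also $(I+A)^{-a}=\Gamma(a)^{-1}\int_0^\infty t^{a-1}e^{-t}e^{-tA}\,dt$. Consequently $(I+A)^{-a}$ is positive, and
\begin{equation}\label{eq:multipliers}
\|(I-Q)^a\|_{L_r\to L_r}\le2,\qquad\|(I+A)^{-a}\|_{L_r\to L_r}\le1.
\end{equation}

\subsection{Dirichlet forms}

For a bounded generator $A=c(I-T)+\delta I$, put
\[
\cE_A(x)=\tau(x^*Ax)=\|A^{1/2}x\|_2^2.
\]
Let $h=\sum_ih_ie_i$ be simple, where the $e_i$ are orthogonal projections with sum $1$. The numbers $w_{ik}=\tau(e_kT(e_i))$ are nonnegative and symmetric, and $\sum_kw_{ik}=\tau(e_i)$. Therefore, for all functions $\varphi,\psi:\mathbb R\to\mathbb C$,
\begin{equation}\label{eq:form}
\begin{aligned}
\tau\bigl(\varphi(h)A\psi(h)\bigr)
={}&\frac c2\sum_{i,k}\bigl(\varphi(h_i)-\varphi(h_k)\bigr)\bigl(\psi(h_i)-\psi(h_k)\bigr)w_{ik}\\
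&+\delta\sum_i\varphi(h_i)\psi(h_i)\tau(e_i).
\end{aligned}
\end{equation}
The second part of the next lemma is the Stroock--Varopoulos inequality \cite{Var}.

\begin{lemma}\label{lem:form}
Let $A$ be a bounded generator.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\varphi_k(0)=0$ and $\sum_k|\varphi_k(s)-\varphi_k(t)|^2\le L^2|s-t|^2$ for all real $s,t$. Then $\sum_k\cE_A(\varphi_k(h))\le L^2\cE_A(h)$ for every simple $h$.
\item For every self-adjoint $x\in\cN$,
\[
\cE_A\bigl(x\pw{p/2}\bigr)\le q\,\tau\bigl(x\pw{p-1}Ax\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eq:form}. For $s>t$, the Cauchy--Schwarz inequality gives
\[
\bigl(s\pw{p/2}-t\pw{p/2}\bigr)^2=\frac{p^2}4\Bigl(\int_t^s|r|^{p/2-1}dr\Bigr)^2
\le\frac{pq}4(s-t)\bigl(s\pw{p-1}-t\pw{p-1}\bigr).
\]
Since $pq/4\le q$ and $q\ge1$, formula \eqref{eq:form} yields (ii) for simple $x$. The general case follows by approximation.
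\end{proof}

\section{The obstacle problem and interpolation}\label{sec:obstacle}

In this section we prove Theorem~\ref{thm:energy}. Except in the proof of that theorem, $A=c(I-T)+\delta I$ denotes a strict bounded generator. No estimate will depend on $c$, $T$ or $\delta$.

\subsection{The obstacle decomposition}

The following is a version for von Neumann algebras of the decomposition in \cite{OSS,CJLL}.

\begin{lemma}\label{lem:obstacle}
Let $B=A^{1/2}$ or $B=A^{1/2}+A$. For every positive $g\in\cN$ and every $\lambda>0$, there are positive $u,\mu\in\cN$ and a projection $e$ such that
\begin{equation}\label{eq:obstacle}
g=\mu+Bu,\qquad u=eue,\qquad\mu\le\lambda,\qquad\lambda\tau(e)\le\tau(\mu)\le\tau(g).
\end{equation}
Moreover $-e^\perp(A^{1/2}u)e^\perp$ and $-e^\perp(Au)e^\perp$ are positive, and
\begin{equation}\label{eq:flux}
-e^\perp(Bu)e^\perp\le\mu.
\end{equation}
\end{lemma}

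\begin{proof}
On $L_2(\cN)$ the operator $B$ is bounded and $B\ge\sqrt\delta\,I$. So the functional
\[
v\longmapsto\tfrac12\tau(vBv)-\tau\bigl((g-\lambda)v\bigr)
\]
has a minimizer $u$ on the positive cone of $L_2(\cN)$. Put $w=Bu-g+\lambda$. Varying $u$ by a positive element gives $w\ge0$, and rescaling $u$ gives $\tau(wu)=0$. Hence $w^{1/2}u^{1/2}=0$. If $e$ is the support projection of $u$, it follows that $we=ew=0$. Thus $\mu=g-Bu=\lambda-w$ satisfies
\[
\mu\le\lambda,\qquad\mu=\lambda e+e^\perp\mu e^\perp.
\]

Because $e^\perp ue^\perp=0$, we have $-e^\perp(Au)e^\perp=c\,e^\perp T(u)e^\perp\ge0$. Similarly, by \eqref{eq:power},
\begin{equation}\label{eq:half-flux}
-e^\perp(A^{1/2}u)e^\perp=\frac1{2\sqrt\pi}\int_0^\infty e^\perp(e^{-sA}u)e^\perp\,\frac{ds}{s^{3/2}}\ge0.
\end{equation}
Therefore
\[
e^\perp\mu e^\perp=e^\perp ge^\perp-e^\perp(Bu)e^\perp\ge-e^\perp(Bu)e^\perp\ge0.
\]
This proves $\lambda e\le\mu\le\lambda$ and \eqref{eq:flux}. In particular $\mu\in\cN$, and so $u=B^{-1}(g-\mu)\in\cN$. Finally, $B1$ is a positive scalar, so $\tau(Bu)=\tau(uB1)\ge0$. Hence $\tau(\mu)\le\tau(g)$.
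\end{proof}

\subsection{An atomic decomposition}

Applying Lemma~\ref{lem:obstacle} at all dyadic heights produces atoms on which the imaginary powers of $A$ are bounded in $L_1$.

\begin{lemma}\label{lem:atoms}
Let $g\in\cN$ be positive with $\|g\|_p=1$. There are $a_k\in\cN$ and $m_k\ge0$, $k\in\mathbb Z$, vanishing for all large $k$, such that
\[
g=\sum_ka_k,\qquad\sum_k2^{kp}m_k\le2q,
\]
and, for every $t\in\mathbb R$,
\[
\|a_k\|_\infty\le2^{k+2},\qquad\|a_k\|_1\le2^{k+2}m_k,\qquad
\|A^{it}a_k\|_1\lesssim e^{\pi|t|}2^km_k.
\]
\end{lemma}

\begin{proof}
Put $g_k=(g-2^k)_+$ and $m_k=2^{-k}\tau(g_k)$. For $s>0$,
\[
\sum_k2^{k(p-1)}(s-2^k)_+\le s\sum_{2^k<s}2^{k(p-1)}\le\frac{s^p}{1-2^{-(p-1)}}\le2q\,s^p.
\]
Hence $\sum_k2^{kp}m_k\le2q$.

Apply Lemma~\ref{lem:obstacle} to $g_k$, with $B=A^{1/2}$ and $\lambda=2^k$, and call the resulting objects $u_k,\mu_k,e_k$. Then $\tau(e_k)\le m_k$ and $\|A^{1/2}u_k\|_1\le2\tau(g_k)$. The element
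\[
G_k=g-A^{1/2}u_k=\min(g,2^k)+\mu_k
\]
satisfies $0\le G_k\le2^{k+1}$, and equals $g$ when $2^k\ge\|g\|_\infty$. Define
\[
a_k=G_{k+1}-G_k=A^{1/2}u_k-A^{1/2}u_{k+1}.
\]
Then $g=\sum_ka_k$ in norm. The bounds for $\|a_k\|_\infty$ and $\|a_k\|_1$ follow from the two expressions for $a_k$. Together they give $\|a_k\|_2\le2^{k+2}m_k^{1/2}$.

Now let $y=A^{it}a_k$ and $e=e_k\vee e_{k+1}$, so that $\tau(e)\le2m_k$. Since $A^{it}$ is unitary on $L_2(\cN)$,
\[
\|ey\|_1+\|e^\perp ye\|_1\le2\tau(e)^{1/2}\|a_k\|_2\lesssim2^km_k.
\]
It remains to estimate $e^\perp ye^\perp$, where $y=A^{1/2+it}u_k-A^{1/2+it}u_{k+1}$. For $l\in\{k,k+1\}$ we have $e^\perp\le e_l^\perp$, and \eqref{eq:power} gives
\[
e_l^\perp(A^{1/2+it}u_l)e_l^\perp
=-\frac{1/2+it}{\Gamma(1/2-it)}\int_0^\infty e_l^\perp(e^{-sA}u_l)e_l^\perp\,\frac{ds}{s^{3/2+it}}.
\]
The operators $e_l^\perp(e^{-sA}u_l)e_l^\perp$ are positive, so their $L_1$ norms equal their traces. Using \eqref{eq:half-flux}, \eqref{eq:flux} and $|\Gamma(1/2-it)|^2=\pi/\cosh(\pi t)$, we obtain
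\[
\|e_l^\perp(A^{1/2+it}u_l)e_l^\perp\|_1
\le|1+2it|\sqrt{\cosh(\pi t)}\,\tau(\mu_l)\lesssim e^{\pi|t|}2^km_k.\qedhere
\]
\end{proof}

\subsection{Interpolation and the energy inequalities}

\begin{proposition}\label{prop:energy}
For all self-adjoint $h,x\in\cN$,
\begin{align}
\bigl\|A^{1/q}h\pw{2/q}\bigr\|_q&\lesssim q\,\cE_A(h)^{1/q},\label{eq:composition}\\
\cE_A\bigl(x\pw{p/2}\bigr)^{1/p}&\lesssim q^2\,\|A^{1/p}x\|_p.\label{eq:energy-bounded}
\end{align}
\end{proposition}

\begin{proof}
In \eqref{eq:composition} we may assume that $h$ is simple. Then $z\mapsto h\pw{z}$ is entire and is bounded on the strip $0\le\Re z\le1$. For real $t$, the function $s\mapsto s\pw{1+it}$ is Lipschitz with constant $|1+it|$. By Lemma~\ref{lem:form}(i),
\begin{equation}\label{eq:h-boundary}
\bigl\|h\pw{it}\bigr\|_\infty\le1,\qquad
\bigl\|A^{(1+it)/2}h\pw{1+it}\bigr\|_2\le|1+it|\,\cE_A(h)^{1/2}.
\end{equation}

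Let $g\in\cN$ be positive with $\|g\|_p=1$, and let $a_k,m_k$ be given by Lemma~\ref{lem:atoms}. Define
\[
g(z)=\sum_k2^{k(p-1-pz/2)}a_k.
\]
For $k\le0$ and $z$ in the strip, the $k$th term has norm at most $4\cdot2^{kp/2}$. So the series converges uniformly there. With $\theta=2/q$ we have $g(\theta)=g$. On the left boundary line,
\begin{equation}\label{eq:g-left}
\|A^{it/2}g(it)\|_1\lesssim e^{\pi|t|/2}\sum_k2^{kp}m_k\lesssim q\,e^{\pi|t|/2}.
\end{equation}
On the right boundary line,
\begin{equation}\label{eq:g-right}
\begin{aligned}
\|g(1+it)\|_2^2&\le2\sum_{k\le l}2^{(k+l)(p/2-1)}\|a_k\|_\infty\|a_l\|_1\\
&\le32\sum_l2^{lp/2}m_l\sum_{k\le l}2^{kp/2}\lesssim q.
\end{aligned}
\end{equation}

The function
\[
F(z)=e^{(z-\theta)^2}\,\tau\bigl(g(z)\,A^{z/2}h\pw{z}\bigr)
\]
is bounded and continuous on the strip and analytic in its interior. When $z=it$, move $A^{it/2}$ onto $g(it)$. Then \eqref{eq:h-boundary}--\eqref{eq:g-right} give
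\[
|F(it)|\lesssim q,\qquad|F(1+it)|\lesssim q\,\cE_A(h)^{1/2}.
\]
By the three lines theorem, the self-adjoint element $y=A^{1/q}h\pw{2/q}$ satisfies
\[
|\tau(gy)|=|F(\theta)|\lesssim q\,\cE_A(h)^{1/q}.
\]
Taking $g$ proportional to $y_+^{q-1}$, and then to $y_-^{q-1}$, proves \eqref{eq:composition}.

To prove \eqref{eq:energy-bounded}, put $h=x\pw{p/2}$, so that $x\pw{p-1}=h\pw{2/q}$. By Lemma~\ref{lem:form}(ii) and the identity $A=A^{1/p}A^{1/q}$,
\begin{equation}\label{eq:pairing}
\cE_A(h)\le q\,\tau\bigl((A^{1/p}x)\,(A^{1/q}h\pw{2/q})\bigr).
\end{equation}
H\"older's inequality and \eqref{eq:composition} now give
\[
\cE_A(h)\lesssim q^2\|A^{1/p}x\|_p\,\cE_A(h)^{1/q}.
\]
Since $\cE_A(h)$ is finite, \eqref{eq:energy-bounded} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The two assertions are independent, so we may take $p$ and $q$ conjugate. Letting $\delta\downarrow0$ shows that Proposition~\ref{prop:energy} holds for all bounded generators. Now let $A$ be as in the theorem. For $m\ge1$, the resolvent $Q_m=(I+A/m)^{-1}$ is a Markov operator, and $A_m=m(I-Q_m)=AQ_m$ is a bounded generator. By the spectral theorem, $\cE_{A_m}$ increases to $\cE$.

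If $x$ is in the domain of $A^{1/p}$, then $A_m^{1/p}x=Q_m^{1/p}A^{1/p}x$. As in \eqref{eq:multipliers}, $Q_m^{1/p}$ is a contraction on $L_p(\cN)$. So \eqref{eq:energy-p} follows from \eqref{eq:energy-bounded} for $A_m$ by letting $m\to\infty$.

If $\cE(x\pw{q/2})<\infty$, then \eqref{eq:composition} gives
\[
\sup_m\|A_m^{1/q}x\|_q\lesssim q\,\cE(x\pw{q/2})^{1/q}.
\]
In particular these elements are bounded in $L_2(\cN)$. By monotone convergence, $x$ lies in the domain of $A^{1/q}$, and $A_m^{1/q}x\to A^{1/q}x$ in $L_2(\cN)$. The $L_q$ bound passes to the limit.
\end{proof}

\subsection{The commutative case}

For positive potentials on a measure space, the maximum principle saves one factor of $q$. The argument combines Maz'ya's truncation method \cite{Maz} with Hedberg's pointwise estimate \cite{Hed}.

\begin{proposition}\label{prop:commutative}
Suppose that $\cN$ is commutative. If $f\in\cN$ satisfies $f\ge0$ and $A^{1/p}f\ge0$, then
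\[
\cE_A(f^{p/2})^{1/p}\lesssim q\,\|A^{1/p}f\|_p.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:energy} we may assume $q\ge4$. In view of \eqref{eq:pairing} and the positivity of $A^{1/p}f$, it is enough to show that
\begin{equation}\label{eq:one-sided}
\bigl\|(A^{1/q}h^{2/q})_+\bigr\|_q\lesssim\cE_A(h)^{1/q}
\end{equation}
for $h\ge0$. We may take $h$ simple.

First consider a function $\psi$ with $0\le\psi\le L$. Put
\[
m(t)=t^{-1/2}(\psi-e^{-tA}\psi)=\omega(tA)A^{1/2}\psi,\qquad
\omega(s)=\frac{1-e^{-s}}{\sqrt s}.
\]
Since $m(t)\to0$ as $t\downarrow0$, we have $|m(t)|\le M$ for all $t$, where
\[
M^2=2\int_0^\infty|m(s)|\,|sm'(s)|\,\frac{ds}s.
\]
Both $\omega(s)$ and $s\omega'(s)$ belong to $L_2(ds/s)$. The Cauchy--Schwarz inequality and the spectral theorem therefore give $\|M\|_2^2\lesssim\cE_A(\psi)$. By \eqref{eq:power}, and because $\Gamma(1/p)\ge1$,
\[
|A^{1/q}\psi|\le\frac1q\int_0^\infty\min(L,\sqrt t\,M)\,\frac{dt}{t^{1+1/q}}
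=\frac q{q-2}L^{1-2/q}M^{2/q}.
\]
Hence
\begin{equation}\label{eq:hedberg}
\|A^{1/q}\psi\|_q^q\lesssim2^qL^{q-2}\cE_A(\psi).
\end{equation}

Let $\Psi(s)$ equal $0$ for $s\le1/2$, $2s-1$ on $[1/2,1]$, $s^{2/q}$ on $[1,2]$, and $2^{2/q}$ for $s\ge2$. For $k\in\mathbb Z$ put
\[
\Lambda_k(s)=2^k\Psi(2^{-k}s),\qquad\psi_k=2^{2k/q-k}\Lambda_k(h).
\]
Then $0\le\psi_k\le h^{2/q}$, with $\psi_k=h^{2/q}$ on the set $X_k=\{2^k\le h<2^{k+1}\}$. Since $e^{-tA}$ is positive, \eqref{eq:power} shows that
\[
A^{1/q}h^{2/q}\le A^{1/q}\psi_k\ \text{ on }X_k,\qquad
A^{1/q}h^{2/q}\le0\ \text{ on }\{h=0\}.
\]
Applying \eqref{eq:hedberg} to $\psi_k$ with $L=2^{2(k+1)/q}$, we obtain
\[
\bigl\|(A^{1/q}h^{2/q})_+\bigr\|_q^q\le\sum_k\|A^{1/q}\psi_k\|_q^q
\lesssim2^q\sum_k\cE_A(\Lambda_k(h)).
\]
Each $\Lambda_k'$ takes values in $[0,2]$ and vanishes outside $[2^{k-1},2^{k+1}]$. Thus $\sum_k|\Lambda_k(s)-\Lambda_k(t)|\le4|s-t|$. By Lemma~\ref{lem:form}(i), the last sum of energies is at most $16\,\cE_A(h)$. Taking $q$th roots gives \eqref{eq:one-sided}.
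\end{proof}

\section{Proofs of Theorems~\ref{thm:graph} and~\ref{thm:main}}\label{sec:proof}

We return to the notation \eqref{eq:setting} and put $\gamma=2/p-1\in(0,1)$. Note that
\begin{equation}\label{eq:exponents}
\frac12+\frac\gamma2=\frac1p,\qquad\gamma+\frac2q=1.
\end{equation}
We begin with a single Markov operator. The next lemma is a dual, noncommutative form of the elementary bound
\[
\bigl|s\pw{2/p}-t\pw{2/p}\bigr|\lesssim|s|^\gamma|s-t|+|s-t|^{2/p}.
\]

\begin{lemma}\label{lem:mazur}
Let $T$ be a Markov operator and let $x$ be simple. Put $h=x\pw{p/2}$, $a=|h|^\gamma$ and $\sigma=\cE_{I-T}(h)$. Then for every self-adjoint $y\in\cN$,
\[
\bigl|\tau\bigl(y(x-Tx)\bigr)\bigr|\le7\bigl(\sigma^{1/2}\|ay\|_2+\sigma^{1/p}\|y\|_q\bigr).
\]
\end{lemma}

\begin{proof}
By complete positivity, the formula
\[
\langle u\otimes v,u'\otimes v'\rangle=\tau\bigl(v'^*\,T(u'^*u)\,v\bigr)
\]
defines a positive semidefinite sesquilinear form on the algebraic tensor product $\cN\otimes\cN$. Write $x=\sum_ix_ie_i$ with $\sum_ie_i=1$, and let $h_i$ and $a_i$ be the corresponding eigenvalues of $h$ and $a$. The vectors $e_i\otimes e_k$ are orthogonal, with squared norms $w_{ik}=\tau(e_kT(e_i))$.

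Since $x_i=h_i\pw{2/p}$, the mean value theorem allows us to write
\[
x_i-x_k=(a_i+a_k)c_{ik},\qquad|c_{ik}|\le2|h_i-h_k|.
\]
Put $\eta=\sum_{i,k}c_{ik}\,e_i\otimes e_k$. By \eqref{eq:form}, $\|\eta\|^2\le8\sigma$. Moreover,
\[
\tau\bigl(y(x-Tx)\bigr)=\sum_{i,k}(x_i-x_k)\,\tau\bigl(T(ye_i)e_k\bigr)
=\langle\eta,ay\otimes1\rangle+\langle\eta,y\otimes a\rangle.
\]
We have $\|ay\otimes1\|=\|ay\|_2$ and $\|y\otimes a\|^2=\tau(y^2T(a^2))$. Therefore
\begin{equation}\label{eq:two-terms}
\bigl|\tau\bigl(y(x-Tx)\bigr)\bigr|\le\sqrt{8\sigma}\,\Bigl(\|ay\|_2+\tau\bigl(y^2T(a^2)\bigr)^{1/2}\Bigr).
\end{equation}

To compare $T(a^2)$ with $a^2$, set
\[
V=\bigl(T(h^2)-(Th)^2\bigr)+(Th-h)^2.
\]
Then $V\ge0$ by Lemma~\ref{lem:jensen}, and $\tau(V)=2\sigma$. Also
\[
2h^2+2V-T(h^2)=\bigl(T(h^2)-(Th)^2\bigr)+(Th-2h)^2\ge0.
\]
Using Lemma~\ref{lem:jensen} again, we get
\[
T(a^2)\le T(h^2)^\gamma\le(2h^2+2V)^\gamma=2^\gamma a^2+W,
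\]
where $W=(2h^2+2V)^\gamma-(2h^2)^\gamma\ge0$. Inequality \eqref{eq:mccarthy} with $r=1/\gamma$ gives
\[
\tau(W^{1/\gamma})\le\tau(2h^2+2V)-\tau(2h^2)=4\sigma.
\]
By H\"older's inequality and \eqref{eq:exponents},
\[
\tau\bigl(y^2T(a^2)\bigr)\le2\|ay\|_2^2+(4\sigma)^\gamma\|y\|_q^2.
\]
Inserting this in \eqref{eq:two-terms} proves the lemma.
\end{proof}

Summing over $j$ and applying the energy inequality gives the estimate for high frequencies.

\begin{proposition}\label{prop:high}
For every $x\in\cN$,
\[
\|\nab x\|_p\lesssim q^2\,\|(I+\Delta)^{1/p}x\|_p.
\]
If $\cN$ is commutative, $q^2$ may be replaced by $q$.
\end{proposition}

\begin{proof}
Let $A=I+\Delta$, which is a strict bounded generator. We claim that for self-adjoint $x$,
\begin{equation}\label{eq:gradient-energy}
\|\nab x\|_p\le14\,\cE_A\bigl(x\pw{p/2}\bigr)^{1/p}.
\end{equation}
We may assume that $x$ is simple. Choose a self-adjoint $Y:\Om\to\cN$ such that $\|Y\|_q=1$ and $\|\nab x\|_p=\E\,\tau(Y\nab x)$. With $y_j=\E[\varepsilon_jY]$, this reads
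\[
\|\nab x\|_p=\sum_j\tau(y_jD_jx).
\]
The element $\E[Y^2]$ is the sum of the squares of all Walsh coefficients of $Y$, and these coefficients are self-adjoint. Hence $\sum_jy_j^2\le\E[Y^2]$. Together with \eqref{eq:mccarthy}, this gives
\[
\sum_j\|y_j\|_q^q\le\Bigl\|\sum_jy_j^2\Bigr\|_{q/2}^{q/2}\le1.
\]
With $h$ and $a$ as in Lemma~\ref{lem:mazur}, we also have
\[
\sum_j\|ay_j\|_2^2=\tau\Bigl(a^2\sum_jy_j^2\Bigr)\le\|a^2\|_{1/\gamma}=\|h\|_2^{2\gamma}.
\]
Apply Lemma~\ref{lem:mazur} to each $T_j$ and $y_j$, and sum using H\"older's inequality. Since $\sum_j\cE_{D_j}(h)=\cE_\Delta(h)$, we obtain
\[
\|\nab x\|_p\le7\bigl(\cE_\Delta(h)^{1/2}\|h\|_2^\gamma+\cE_\Delta(h)^{1/p}\bigr).
\]
Now $\cE_A(h)=\cE_\Delta(h)+\|h\|_2^2$, so \eqref{eq:gradient-energy} follows from \eqref{eq:exponents}.

Combining \eqref{eq:gradient-energy} with \eqref{eq:energy-bounded} proves the first assertion for self-adjoint $x$. Taking real and imaginary parts proves it in general.

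Suppose that $\cN$ is commutative and $g\ge0$. Then $f=A^{-1/p}g\ge0$, so \eqref{eq:gradient-energy} and Proposition~\ref{prop:commutative} give $\|\nab A^{-1/p}g\|_p\lesssim q\|g\|_p$. By linearity this extends to every $g\in\cN$.
\end{proof}

For the low frequencies we use the obstacle decomposition once more, this time for the operator $A^{1/2}+A$.

\begin{proposition}\label{prop:low}
For every $x\in\cN$,
\[
\|\nab x\|_{1,\infty}\le64\,\|(\Delta^{1/2}+\Delta)x\|_1,\qquad
\|\nab x\|_p\lesssim q\,\|(\Delta^{1/2}+\Delta)x\|_p.
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$, and put $A=\Delta+\delta I$, $B=A^{1/2}+A$ and $R=\nab B^{-1}$. Since $0\le D_j\le2I$ on $L_2(\cN)$,
\[
\|\nab x\|_2^2=\sum_j\|D_jx\|_2^2\le2\,\cE_\Delta(x)\le2\|Bx\|_2^2.
\]
Thus $\|R\|_{L_2\to L_2}\le\sqrt2$.

Let $g\ge0$ and $\lambda>0$, and take $u,\mu,e$ from Lemma~\ref{lem:obstacle}. We identify $e$ with $1\otimes e$. Then $Rg=R\mu+\nab u$, and
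\[
e^\perp(\nab u)e^\perp=-\sum_j\varepsilon_j\otimes b_j,\qquad b_j=e^\perp T_j(u)e^\perp\ge0.
\]
By Lemma~\ref{lem:obstacle},
\[
\sum_jb_j=-e^\perp(Au)e^\perp\le-e^\perp(Bu)e^\perp\le\mu.
\]
So \eqref{eq:mccarthy} gives $\sum_j\|b_j\|_2^2\le\|\mu\|_2^2\le\lambda\|g\|_1$. It follows that
\[
\|e^\perp(Rg)e^\perp\|_2^2\le(1+\sqrt2)^2\lambda\|g\|_1\le6\lambda\|g\|_1.
\]
Write $Rg=e(Rg)+e^\perp(Rg)e+e^\perp(Rg)e^\perp$. By \eqref{eq:distribution} and Chebyshev's inequality,
\[
d_\lambda(Rg)\le2\tau(e)+\frac{6\|g\|_1}\lambda\le\frac{8\|g\|_1}\lambda.
\]
A general $g$ is a combination, with unimodular coefficients, of four positive elements whose $L_1$ norms add up to at most $2\|g\|_1$. Hence $\|Rg\|_{1,\infty}\le64\|g\|_1$.

The $L_p$ bound follows by the argument of Marcinkiewicz. Splitting $g$ at height $\lambda$ gives
\[
d_{2\lambda}(Rg)\le\frac{64}\lambda\bigl\|g\one_{(\lambda,\infty)}(|g|)\bigr\|_1
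+\frac2{\lambda^2}\bigl\|g\one_{[0,\lambda]}(|g|)\bigr\|_2^2.
\]
Integrating against $\lambda^{p-1}d\lambda$, we obtain
\[
\|Rg\|_p^p\lesssim\Bigl(\frac1{p-1}+\frac1{2-p}\Bigr)\|g\|_p^p.
\]
So $\|R\|_{L_p\to L_p}\lesssim q$ for $p\le3/2$. The Riesz--Thorin theorem gives the same bound for $3/2<p<2$. To finish, take $g=Bx$ and let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weak type estimate \eqref{eq:weak} is contained in Proposition~\ref{prop:low}. For \eqref{eq:main}, let $Q=(I+\Delta)^{-1}$, which is a Markov operator, and write $x=Qx+(I-Q)x$. The spectral theorem gives
\begin{align*}
(\Delta^{1/2}+\Delta)Qx&=\bigl(Q+Q^{1/2}(I-Q)^{1/2}\bigr)\Delta^{1/2}x,\\
(I+\Delta)^{1/p}(I-Q)x&=(I-Q)^{1/q}\Delta^{1/p}x.
\end{align*}
By \eqref{eq:multipliers}, the $L_p$ norms of these elements are at most $3\|\Delta^{1/2}x\|_p$ and $2\|\Delta^{1/p}x\|_p$, respectively. Apply Proposition~\ref{prop:low} to $Qx$ and Proposition~\ref{prop:high} to $(I-Q)x$, and add the two estimates.
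\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $P=\lim_{t\to\infty}e^{-t\Delta}$ be the projection onto the kernel of $\Delta$. The operator $e^{-t\Delta}(I-P)$ has norm at most $2$ on $L_1(\cN)$ and at most $e^{-\kappa t}$ on $L_2(\cN)$. So its norm on $L_p(\cN)$ is at most $2e^{-2\kappa t/q}$. With $a=1/p-1/2$,
\[
\Delta^{1/2}x=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}e^{-t\Delta}(I-P)\Delta^{1/p}x\,dt.
\]
Hence $\|\Delta^{1/2}x\|_p\le2(q/2\kappa)^a\|\Delta^{1/p}x\|_p$, and the corollary follows from \eqref{eq:main}.
\end{proof}

It remains to specialize to graphs and to verify the assertions of optimality.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose first that the graph is finite. For each edge $j=\{v,w\}$, let $T_j$ be composition with the transposition of $v$ and $w$. This is a Markov operator for the counting measure. Moreover, $\sum_jD_j$ is the graph Laplacian and $\sum_j|D_jf|^2=|\nabla f|^2$. So \eqref{eq:graph} follows from the commutative case of Theorem~\ref{thm:main} and \eqref{eq:khintchine}.

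In general we may assume that there are countably many edges, since only the components meeting the support of $f$ matter. Let $\Delta_m$ be the Laplacian of the graph formed by all the vertices and the first $m$ edges. The finite case applies to this graph. For every finitely supported $\varphi$ we have $\Delta_m\varphi=\Delta\varphi$ when $m$ is large, and these functions form a core for $\Delta$ on $\ell_2$, see \cite{KL}. Hence $\Delta_m\to\Delta$ in the strong resolvent sense, and $e^{-t\Delta_m}f\to e^{-t\Delta}f$ in $\ell_2$ \cite[Section~VIII.7]{RS}. These functions are bounded in $\ell_1$, so they also converge in $\ell_p$. For large $m$,
\[
\|f-e^{-t\Delta_m}f\|_p\le\min\bigl(2\|f\|_p,\ t\|\Delta f\|_p\bigr).
\]
By \eqref{eq:power} and dominated convergence, $\Delta_m^sf\to\Delta^sf$ in $\ell_p$ for $0<s<1$. The gradient of $f$ does not depend on $m$ once $m$ is large. This proves \eqref{eq:graph}.

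Next, assume that the estimate with exponents $\alpha\le\beta$ holds on all finite graphs, for some $1<p<\infty$. We test it on three eigenfunctions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On the star with an even number $N$ of leaves, let $f$ vanish at the center and take each of the values $\pm1$ on half of the leaves. Then $\Delta f=f$, $\|f\|_p=N^{1/p}$ and $\|\nabla f\|_p\ge N^{1/2}$. Thus $p\le2$.
\item On the same star, let $f$ equal $1$ at the center and $-1/N$ on the leaves. Then $\Delta f=(N+1)f$, $\|f\|_p\le2$ and $\|\nabla f\|_p\ge N^{1/p}$. Thus $\beta\ge1/p$.
\item On the cycle of length $N$, let $f(k)=e^{2\pi ik/N}$. Then $\Delta f=\lambda f$ and $|\nabla f|=\sqrt{2\lambda}$, where $\lambda=4\sin^2(\pi/N)\to0$. Thus $\alpha\le1/2$.
\end{enumerate}

Finally, let $K_p$ be the best constant in \eqref{eq:graph} for the graph $\mathbb Z$. All the operators involved are bounded there, so the inequality extends to $\ell_p(\mathbb Z)$. Take $f_\delta=(\Delta+\delta I)^{-1/2}\one_{\{0\}}$. The bounds \eqref{eq:multipliers} hold on $\ell_p(\mathbb Z)$ with the same proof. They give $\|\Delta^{1/2}f_\delta\|_p\le2$. Since $\Delta/2$ is the identity minus an averaging operator, they also give $\|\Delta^{1/p}f_\delta\|_p\le6$. On the other hand, as $\delta\downarrow0$,
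\[
f_\delta(k+1)-f_\delta(k)\longrightarrow
\frac1{2\pi}\int_{-\pi}^\pi\frac{(e^{i\xi}-1)e^{ik\xi}}{2|\sin(\xi/2)|}\,d\xi=-\frac1{\pi(k+1/2)}.
\]
By Fatou's lemma,
\[
8K_p\ge\frac1\pi\Bigl(\sum_{k\ge1}k^{-p}\Bigr)^{1/p}\ge\frac1\pi(p-1)^{-1/p}\gtrsim\frac1{p-1}.\qedhere
\]
\end{proof}

\end{document}
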